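\documentclass[12pt, twoside]{article}

\usepackage{amsmath, amssymb, amsthm}

\def \z{\mathbb{Z}}
\def \r{\mathbb{R}}
\def \n{\mathbb{N}}
\def \p{\mathbb{P}}
\def \F{\mathbb{F}}
\def \In{\textup{in}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Proj}{Proj}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}

\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\begin{document}
\title{SAGBI Bases of Toric Surfaces and the Halting Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize {\bf Abstract.} Let $p$ be an odd prime. We construct
a term order on $\F_p[x,y,z]$, computable in polynomial time, for
which no algorithm can decide whether the subalgebra generated by a
given list of forms has a finite SAGBI basis. The problem is
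undecidable already for homogeneous coordinate rings of normal toric
surfaces, whereas for forms in two variables it is decidable. We prove
this by finding the exact condition for the ring of a lattice
trapezoid to have a finite SAGBI basis with respect to an order with
an irrational weight. The condition compares the base $p$ digits of
the weight with those of the slopes of the trapezoid. Moreover, it
holds if and only if the Newton--Okounkov polygon of the ring is
rational. The proof uses the Frobenius map and does not apply in
characteristic zero.}

\tableofcontents

\section{Introduction} \label{sec-intro}
Let $k$ be a field, $R \subset k[x_1,\ldots,x_n]$ a finitely generated
subalgebra and $\prec$ a term order. A {\it SAGBI basis} of $R$ is a
finite subset whose initial terms generate the semigroup $\In(R)$ of
all initial terms of $R$. Such a basis gives a flat degeneration of
$R$ to a toric algebra. In this way Kaveh \cite{Kaveh} obtained toric
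degenerations of the spherical varieties of the symplectic group, and
the same finiteness condition underlies the later theory of
Newton--Okounkov degenerations \cite{Anderson, K-M}. In contrast with
Gr\"obner bases, a SAGBI basis need not exist \cite{R-S}. The problem
of recognizing the subalgebras which have one, the term order being
given, is raised in \cite[Chapter 11]{Sturmfels} and
\cite[\S2]{Kaveh}. It is formulated as a decision problem in
\cite{Kayser}.

In this paper we show that this problem has no algorithmic solution
in general. For each odd prime $p$ there is a single term order on
$\F_p[x,y,z]$ for which the existence of a SAGBI basis is equivalent
to the halting problem (Theorem \ref{thm-undecidable}). The field and
the order are fixed, and two monomials can be compared in polynomial
time. The only input is a list of homogeneous generators of $R$. It
follows that the degree of a SAGBI basis, when there is one, has no
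computable bound (Corollary \ref{cor-bound}). Three is the least
possible number of variables for homogeneous generators (Proposition
\ref{prop-two}).

More precisely, we study the algebra generated by the forms
$$(x+z)^i(y+z)^jz^{D-i-j},$$
where $(i,j)$ runs over the integral points of a lattice trapezoid.
This is the homogeneous coordinate ring of a normal toric surface,
written in coordinates centred at a point of the open orbit. We order
the monomials of a given degree by assigning the weights $1,\alpha,0$
to $x,y,z$, with $\alpha$ irrational, and preferring smaller weight.
Theorem \ref{thm-main} says exactly when there is a SAGBI basis, in
every positive characteristic. For instance, let $p=3$, let the
trapezoid have vertices $(8,0)$, $(20,0)$, $(16,8)$, $(7,8)$, and let
$\alpha=\sum_{n\in S}3^{-n}$ for a set $S$ of positive integers which
is not eventually periodic. Then there is a SAGBI basis if and only
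if $S$ omits an odd number. By varying the trapezoid one can replace
the odd numbers by any arithmetic progression (Corollary
\ref{cor-digits}), and this is the source of the undecidability.

Criteria for the existence of a SAGBI basis are known for special
classes of algebras. Kuroda \cite{Kuroda1}, Reichstein
\cite{Reichstein}, and Thi\'ery and Thomass\'e \cite{T-T}, following
G\"obel, treat invariants of permutation groups. Ilten and Wrobel
\cite{I-W} treat rational curves, and Kuroda \cite{Kuroda2} gives a
large class of non-normal algebras without a SAGBI basis. The setting
closest to ours is that of Altmann, Haase, K\"uronya, Schaller and
Walter \cite{AHKSW}, who give a combinatorial criterion for certain
non-toric flag valuations on toric surfaces. As far as we know, the
decision problem for a fixed term order was open over every finite
field and every number field.

The main outside ingredient of our proof comes from Hilbert--Kunz
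theory. Han \cite{Han} described the syzygies of powers of three
binary linear forms in characteristic $p$ in terms of the taxicab
distance to the integral points with odd coordinate sum, and Monsky
\cite{Monsky} derived this description from Mason's $abc$ theorem.
Proposition \ref{prop-Han} is a version of Han's theorem, and our proof
of it follows Monsky's idea. The relation between such syzygies and
semistability under Frobenius is well known, see \cite{Brenner}. Our
observation is that the weight of a term order can play the part of
one of Han's three parameters, and that instability is then equivalent
to the existence of a SAGBI basis.

We point out the limits of the result. The weight $\alpha$ in Theorem
\ref{thm-undecidable} is an irrational number constructed for the
purpose. We do not settle the decision problem for orders defined by
integer matrices, such as the lexicographic order, nor in
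characteristic $0$ or $2$.

Section \ref{sec-SAGBI} recalls what we need about SAGBI bases. In
Section \ref{sec-ring} we describe the ring of a trapezoid by means of
valuations on binary forms. Section \ref{sec-Han} is devoted to
additive forms and Han's theorem. In Section \ref{sec-polygon} we
compute the Newton--Okounkov polygon. The main results are stated and
proved in Section \ref{sec-main}.

\section{SAGBI bases} \label{sec-SAGBI}
A {\it term order} on $k[x_1,\ldots,x_n]$ is a total order on
monomials which is compatible with multiplication and has $1$ as its
least element. We write $\In(f)\in\n^n$ for the exponent of the
largest monomial of $f\neq0$, and put
$\In(R)=\{\In(f)\mid 0\neq f\in R\}$.

\begin{Def}
A {\it SAGBI basis} of $R$ is a finite set of nonzero elements
$f_1,\ldots,f_r\in R$ such that every element of $\In(R)$ is a
non-negative integral combination of $\In(f_1),\ldots,\In(f_r)$.
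\end{Def}

By Gaussian elimination, $\In(R)$ is unchanged when $k$ is extended.
If the field and the order are computable, there is an algorithm which
tests whether a given finite generating set is a SAGBI basis. There is
also a completion procedure which terminates if and only if a SAGBI
basis exists (see \cite{R-S} and \cite[Chapter 11]{Sturmfels}). We
will use the following standard form of Gordan's lemma.

\begin{Lem} \label{lem-Gordan}
The algebra $R$ has a SAGBI basis if and only if $\In(R)$ is contained
in the convex cone spanned by finitely many of its elements.
\end{Lem}
\begin{proof}
The condition is clearly necessary. Suppose that
$\gamma_1,\ldots,\gamma_r\in\In(R)$ span a cone $C\supset\In(R)$. The
semigroup algebra $k[C\cap\z^n]$ is a finite module over the
Noetherian ring $k[x^{\gamma_1},\ldots,x^{\gamma_r}]$. So is its
submodule $k[\In(R)]$, and hence $\In(R)$ is finitely generated.
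\end{proof}

\begin{Def} \label{def-order}
Let $0<\alpha<1$ be irrational. The term order $\prec_\alpha$ on
$k[x,y,z]$ is defined as follows. Of two monomials of different
degrees, the one of higher degree is larger. For monomials of the same
degree,
$$x^iy^jz^l \succ_\alpha x^{i'}y^{j'}z^{l'}
\quad\Longleftrightarrow\quad i+\alpha j<i'+\alpha j'.$$
\end{Def}

\section{Homogeneous coordinate ring of a trapezoid} \label{sec-ring}
In Sections \ref{sec-ring}--\ref{sec-polygon} the field $k$ is
algebraically closed of characteristic $p>0$. We fix rational numbers
$a,b\in[0,1]$, with least common denominator $N$, and an irrational
number $\alpha\in(0,1)$. Put
$$\sigma=a+b+\alpha.$$
Consider the trapezoid
$$\Pi=\{(i,j)\in\r^2\mid 0\leq j\leq1,\ \ 1-aj\leq i\leq 2+b(1-j)\}.$$
It has area $1+(a+b)/2$ and lies in the triangle $i,j\geq0$,
$i+j\leq3$. The polygon $N\Pi$ has integral vertices.

\begin{Def} \label{def-R}
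We denote by $R=R(a,b)$ the subalgebra of $k[x,y,z]$ generated by the
forms
$$(x+z)^i(y+z)^jz^{3N-i-j},\qquad (i,j)\in N\Pi\cap\z^2.$$
\end{Def}

For a multiple $n$ of $N$, let $R_n$ be the part of $R$ of degree
$3n$. A lattice polygon has a unimodular triangulation, so each
integral point of $n\Pi$ is a sum of $n/N$ integral points of $N\Pi$.
Therefore $R_n$ has the basis $(x+z)^i(y+z)^jz^{3n-i-j}$, with
$(i,j)\in n\Pi\cap\z^2$. In other words, $R$ is the homogeneous
coordinate ring of the toric surface of $N\Pi$, and it is normal.

Let $K=k(t)$. From now on, a {\it binary form} is a homogeneous
element of $K[u,v]$. We regard $R_n$ as a space of binary forms of
degree $n$, through the multiplicative correspondence
\begin{equation} \label{equ-ident}
(x+z)^i(y+z)^jz^{3n-i-j}\ \longleftrightarrow\ t^iu^jv^{n-j}.
\end{equation}
To each point $P\in\p^1(k)$ attach a weight $\theta_P$ and a basis
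$\ell_P,\ell'_P$ of the linear forms:
$$\begin{array}{c|cccc}
P & 0 & 1 & \infty & \text{other}\\ \hline
\theta_P & a & \alpha & b & 0\\
\ell_P & u & u-v & v & u\\
\ell'_P & v & v & u & v
\end{array}$$
Each basis has determinant $\pm1$ with respect to $u,v$, and
$\sum_P\theta_P=\sigma$.

\begin{Def}
For a nonzero binary form $f=\sum_jc_j\,\ell_P^j(\ell'_P)^{n-j}$ put
$$\omega_P(f)=\min_j\,(\ord_Pc_j+j\theta_P),\qquad
\delta(f)=\sum_P\omega_P(f).$$
\end{Def}

Almost all terms of the last sum are zero. By Gauss's lemma each
$\omega_P$ is a valuation. Hence $\delta(fg)=\delta(f)+\delta(g)$,
and $\delta(\lambda)=0$ for $\lambda\in K^*$.

Since $\alpha$ is irrational, there is a unique pair of integers
$(i,j)$ with $\omega_1(f)=i+\alpha j$. We denote it by $\nu(f)$. It
satisfies $0\leq j\leq n$ and $\nu(fg)=\nu(f)+\nu(g)$. If we set
$z=v=1$ in (\ref{equ-ident}), then $t-1=x$ and $u-v=y$. So for
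$0\neq f\in R_n$ with $\nu(f)=(i,j)$ we have
\begin{equation} \label{equ-in}
\In(f)=(i,\,j,\,3n-i-j)
\end{equation}
with respect to $\prec_\alpha$.

\begin{Lem} \label{lem-member}
Let $n$ be a multiple of $N$. A nonzero binary form $f$ of degree $n$
belongs to $R_n$ if and only if its coefficients are regular at $t=1$
and
\begin{equation} \label{equ-member}
\omega_0(f)\geq n,\qquad \omega_\infty(f)\geq-2n,\qquad
\omega_P(f)\geq0\quad(P\neq0,1,\infty).
\end{equation}
In particular $\omega_1(f)\leq\delta(f)+n$ for $0\neq f\in R_n$.
\end{Lem}
\begin{proof}
Write $f=\sum c_ju^jv^{n-j}$. The conditions at the points
$P\neq0,\infty$ say that the $c_j$ are Laurent polynomials. The
conditions at $0$ and $\infty$ say that each exponent $i$ occurring in
$c_j$ satisfies $i+aj\geq n$ and $-i+b(n-j)\geq-2n$, that is,
$(i,j)\in n\Pi$. The last assertion follows by adding up
(\ref{equ-member}).
\end{proof}

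\begin{Lem} \label{lem-Bezout}
Let $f$ and $g$ be nonzero binary forms of degrees $n$ and $m$.
\begin{itemize}
\item[(i)] $\delta(f)\leq n\sigma$.
\item[(ii)] If $f$ and $g$ are coprime, then
$m\,\delta(f)+n\,\delta(g)\leq nm\sigma$.
\end{itemize}
\end{Lem}
\begin{proof}
(i) Let $c$ be a nonzero coefficient of $f$ in the basis $u,v$. It is
a $k$-linear combination of the coefficients of $f$ in the basis
$\ell_P,\ell'_P$. Hence $\omega_P(f)\leq\ord_Pc+n\theta_P$. Now sum
over $P$.

(ii) Let $c_j$ and $d_j$ be the coefficients of $f$ and $g$ in the
basis $\ell_P,\ell'_P$. Up to sign, the resultant $\Res(f,g)\in K^*$
can be computed in this basis. It is an integral combination of
monomials of degree $m$ in the $c_j$ and degree $n$ in the $d_j$, and
in each monomial the indices add up to $nm$. We have
$\ord_Pc_j\geq\omega_P(f)-j\theta_P$, and likewise for the $d_j$. Thus
$$\ord_P\Res(f,g)\geq m\,\omega_P(f)+n\,\omega_P(g)-nm\,\theta_P.$$
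Again sum over $P$.
\end{proof}

\section{Additive forms and a theorem of Han} \label{sec-Han}
The letter $q$ will always denote a power $p^e$ with $e\geq0$.

\begin{Def}
An {\it additive form} of degree $q$ is a binary form $g=Au^q+Bv^q$
with $A,B\in K$. It is {\it destabilizing} if $g\neq0$ and
$\delta(g)>q\sigma/2$.
\end{Def}

Since $g=A(u-v)^q+(A+B)v^q$, we have
\begin{equation} \label{equ-additive}
\begin{split}
\omega_0(g)&=\min(\ord_0A+qa,\ \ord_0B),\\
\omega_1(g)&=\min(\ord_1A+q\alpha,\ \ord_1(A+B)),\\
\omega_\infty(g)&=\min(\ord_\infty A,\ \ord_\infty B+qb).
\end{split}
\end{equation}
Given $d\in\n$ and $r=(r_0,r_1,r_\infty)\in\n^3$, let $W(q,d,r)$ be
the $k$-vector space of additive forms $Au^q+Bv^q$ in which $A$ and
$B$ are polynomials in $t$ of degree at most $d$, and
$$\ord_0B\geq r_0,\qquad \ord_1(A+B)\geq r_1,\qquad
\deg A\leq d-r_\infty.$$
Write $|r|=r_0+r_1+r_\infty$. Counting conditions gives
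\begin{equation} \label{equ-dim}
\dim W(q,d,r)\geq2d+2-|r|.
\end{equation}
A nonzero $g\in W(q,d,r)$ has $\omega_P(g)\geq0$ for
$P\neq0,1,\infty$, and by (\ref{equ-additive}),
\begin{equation} \label{equ-W}
\omega_0(g)\geq\min(qa,r_0),\quad
\omega_1(g)\geq\min(q\alpha,r_1),\quad
\omega_\infty(g)\geq\min(qb,r_\infty)-d.
\end{equation}

\begin{Prop}[after Han \cite{Han} and Monsky \cite{Monsky}]
\label{prop-Han}
A destabilizing form exists if and only if there are $q$ and integers
$r_0,r_1,r_\infty$ with odd sum such that
\begin{equation} \label{equ-Han}
|qa-r_0|+|q\alpha-r_1|+|qb-r_\infty|<1.
\end{equation}
\end{Prop}
\begin{proof}
In this proof the sums run over $P=0,1,\infty$. We use the identity
\begin{equation} \label{equ-min}
2\Big(\sum\min(q\theta_P,r_P)-d\Big)-q\sigma
=|r|-2d-\sum|q\theta_P-r_P|.
\end{equation}
Suppose that (\ref{equ-Han}) holds with $|r|$ odd. Then each
$r_P\geq0$, and $|r|=2d+1$ with $d\geq0$. By (\ref{equ-dim}) there is
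a nonzero $g\in W(q,d,r)$. By (\ref{equ-W}) and (\ref{equ-min}) it is
destabilizing.

Conversely, let $g=Au^q+Bv^q$ be destabilizing, with $q$ as small as
possible. Put $\phi=-B/A\in K\cup\{\infty\}$. If $\phi$ is constant
(or $\infty$), then $g$ is a $K$-multiple of the $q$-th power of a
linear form with coefficients in $k$, which is again destabilizing. We
have $\delta(u)=a$, $\delta(u-v)=\alpha$ and $\delta(v)=b$, and
$\delta$ vanishes on the linear forms over $k$ not proportional to
these. So one of $a,\alpha,b$ exceeds the sum of the other two. Then
(\ref{equ-Han}) holds with $q=1$ and $r$ a standard basis vector.

Now let $\phi$ have degree $d\geq1$. We may assume that
$g=u^q-\phi v^q$. Let $r_0$ be the order of the zero of $\phi$ at $0$,
let $r_1$ be the order of the zero of $\phi-1$ at $1$, and let
$r_\infty$ be the order of the pole of $\phi$ at $\infty$. Each is
taken to be $0$ if there is no such zero or pole. By
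(\ref{equ-additive}),
$$\omega_P(g)=\min(0,\ord_P\phi)+\min(q\theta_P,r_P)
\qquad(P=0,1,\infty),$$
and $\omega_P(g)=\min(0,\ord_P\phi)$ at the other points. Hence
$$\delta(g)=\sum\min(q\theta_P,r_P)-d.$$
We claim that $\phi$ is separable. Otherwise $\phi=\psi^p$ with
$\psi\in K$. If $q>1$, then $g=(u^{q/p}-\psi v^{q/p})^p$, against the
minimality of $q$. If $q=1$, then
$\delta(g)\leq\sigma-d\leq\sigma-2<\sigma/2$ because $\sigma<3$, which
is also impossible.

The Riemann--Hurwitz formula now gives $\sum(r_P-1)\leq2d-2$, that is,
$|r|-2d\leq1$. On the other hand (\ref{equ-min}) is positive, since
$g$ is destabilizing. So the integer $|r|-2d$ equals $1$, and
(\ref{equ-Han}) holds.
\end{proof}

The next two propositions draw the consequences of the two cases. In
the language of vector bundles they are instances of known principles:
symmetric powers of a strongly semistable bundle are semistable
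\cite{R-R}, and an unstable bundle of rank two on a curve splits after
enough Frobenius pull-backs. Since one of our weights is irrational,
we give direct proofs.

\begin{Prop} \label{prop-semistable}
If there is no destabilizing form, then $\delta(f)\leq n\sigma/2$ for
every nonzero binary form $f$ of degree $n$.
\end{Prop}
\begin{proof}
Fix $q$. Put $r_P=\lceil q\theta_P\rceil$,
$d=\lceil q\sigma/2\rceil+2$ and $W=W(q,d,r)$. By (\ref{equ-W}), every
nonzero $g\in W$ satisfies
$$\delta(g)\geq q\sigma-d>q\sigma/2-3.$$
As $|r|<q\sigma+3$, the dimension $l$ of $W$ is greater than the
positive number $2d-1-q\sigma$.

Suppose that all elements of $W$ are proportional over $K$. Then
$\omega_0$ takes $l$ distinct values on $W\setminus\{0\}$. They differ
by integers and are at least $qa$, so some $g\neq0$ in $W$ has
$\omega_0(g)\geq qa+l-1$. For this $g$,
$$\delta(g)\geq q\sigma-d+l-1>d-2\geq q\sigma/2,$$
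contrary to the hypothesis. Thus $W$ contains two forms which are
independent over $K$. Their span contains $u^q$ and $v^q$, so they are
coprime.

Since $\delta$ is additive, we may assume that $f$ is irreducible.
Then $f$ is coprime to some nonzero $g\in W$, and Lemma
\ref{lem-Bezout}(ii) gives
$$\delta(f)\leq n\sigma-\frac nq\,\delta(g)
<\frac{n\sigma}2+\frac{3n}q.$$
Let $q$ tend to infinity.
\end{proof}

\begin{Prop} \label{prop-split}
If there is a destabilizing form, then for some $q$ there is a basis
$g_1,g_2$ of $Ku^q+Kv^q$ such that for every point $P$:
\begin{itemize}
\item[(i)] $\omega_P(g_1)+\omega_P(g_2)=q\theta_P$;
\item[(ii)] for every nonzero $F=\sum_l\lambda_lg_1^lg_2^{n-l}$ with
$\lambda_l\in K$, we have
$$\omega_P(F)=\min_l\,\omega_P(\lambda_lg_1^lg_2^{n-l}).$$
\end{itemize}
\end{Prop}
\begin{proof}
Taking the $p$-th power of a destabilizing form $g$ of degree $q$
multiplies $2\delta(g)-q\sigma$ by $p$. So we can choose $q$ and an
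additive form $g_1$ of degree $q$ with $2\delta(g_1)-q\sigma\geq3$.
Write $[\ ,\ ]$ for the determinant in the basis $u^q,v^q$, and choose
an additive form $h$ of degree $q$ with $[g_1,h]=1$.

For each $P$ there is an additive form $h_P$ such that
$$[g_1,h_P]=1,\qquad \omega_P(h_P)=q\theta_P-\omega_P(g_1).$$
Indeed, write $g_1=A_1\ell_P^q+B_1(\ell'_P)^q$. If
$\omega_P(g_1)=\ord_PB_1$, take $h_P=\pm B_1^{-1}\ell_P^q$. Otherwise
$\omega_P(g_1)=\ord_PA_1+q\theta_P$, and we take
$h_P=\pm A_1^{-1}(\ell'_P)^q$. For almost all $P$ we have
$\omega_P(g_1)=\omega_P(h)=\theta_P=0$, and at these points we take
$h_P=h$ instead. Then $h_P=h+\mu_Pg_1$ with $\mu_P\in K$, and almost
all $\mu_P$ vanish.

Put $n_P=\lceil q\theta_P-2\omega_P(g_1)\rceil$. Rounding occurs only
at $0,1,\infty$, so
$$\sum_Pn_P<q\sigma-2\delta(g_1)+3\leq0.$$
Therefore $H^1(\p^1,\mathcal O(-\sum n_PP))=0$. By the adelic
description of $H^1$, there is $\mu\in K$ with
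$\ord_P(\mu-\mu_P)\geq n_P$ for all $P$. Put
$$g_2=h+\mu g_1=h_P+(\mu-\mu_P)g_1.$$
Then $[g_1,g_2]=1$ and $\omega_P(g_2)\geq q\theta_P-\omega_P(g_1)$ for
all $P$.

Fix $P$ and write $g_s=A_s\ell_P^q+B_s(\ell'_P)^q$ for $s=1,2$. We
have
\begin{equation} \label{equ-AB}
\ord_PA_s\geq\omega_P(g_s)-q\theta_P,\qquad
\ord_PB_s\geq\omega_P(g_s).
\end{equation}
Since $A_1B_2-A_2B_1=\pm1$, this gives
$\omega_P(g_1)+\omega_P(g_2)\leq q\theta_P$, and (i) follows.

The right hand side of (ii) defines a valuation $\omega'$ on
$K[g_1,g_2]=K[\ell_P^q,(\ell'_P)^q]$, and $\omega'\leq\omega_P$. By
Cramer's rule,
$$\ell_P^q=\pm(B_2g_1-B_1g_2),\qquad
(\ell'_P)^q=\pm(A_2g_1-A_1g_2).$$
From (\ref{equ-AB}) and (i) we get $\omega'(\ell_P^q)\geq q\theta_P$
and $\omega'((\ell'_P)^q)\geq0$. Expanding $F$ in $\ell_P^q$ and
$(\ell'_P)^q$, we conclude that $\omega'(F)\geq\omega_P(F)$. This
proves (ii).
\end{proof}

\section{Initial terms and the Newton--Okounkov polygon}
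\label{sec-polygon}
In this section we translate the last two propositions into statements
about $\In(R)$, for the order $\prec_\alpha$.

\begin{Def}
A point of $\r^2$ is {\it attained} if it equals $\nu(f)/n$ for some
$n>0$ and some nonzero $f\in R_n$. The {\it Newton--Okounkov polygon}
$\Delta(R)$ is the closed convex hull of the attained points.
\end{Def}

Attained points are rational and lie in the half-strip $i\geq0$,
$0\leq j\leq1$. By (\ref{equ-in}) and Lemma \ref{lem-Gordan}, the
algebra $R$ has a SAGBI basis if and only if $\Delta(R)$ is the convex
hull of finitely many attained points.

\begin{Prop} \label{prop-finite}
If there is a destabilizing form, then $\Delta(R)$ is the convex hull
of four attained points.
\end{Prop}
\begin{proof}
The forms $(tv)^N$ and $(t(u-v))^N$ belong to $R_N$, so $(0,0)$ and
$(0,1)$ are attained.

Take $q,g_1,g_2$ as in Proposition \ref{prop-split} and put $m=Nq$.
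For $s=1,2$ and $P\neq1$ the number $\omega_P(g_s^N)$ is an integer.
Every divisor of degree zero on $\p^1$ is principal. Hence there is a
form $G_s\in K^*g_s^N$ with
\begin{equation} \label{equ-G}
\omega_0(G_s)=m,\qquad \omega_\infty(G_s)=-2m,\qquad
\omega_P(G_s)=0\quad(P\neq0,1,\infty).
\end{equation}
Proposition \ref{prop-split}(i) gives
$\delta(g_1)+\delta(g_2)=q\sigma$. By Lemma \ref{lem-Bezout}(i) both
summands are at most $q\sigma$, so both are non-negative. Thus
$$\omega_1(G_s)=\delta(G_s)+m\geq m>m\alpha,$$
which shows that the coefficients of $G_s$ are regular at $t=1$. By
Lemma \ref{lem-member}, $G_s\in R_m$. So the points
$\xi_s=\nu(G_s)/m$ are attained.

The second coordinate of $\nu(g_s)$ is $0$ or $q$, because $g_s$ is
additive. Also $\nu(g_1)+\nu(g_2)=(0,q)$, by Proposition
\ref{prop-split}(i) at $P=1$. Hence one of $\xi_1,\xi_2$ lies on the
line $j=0$ and the other on the line $j=1$.

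Now let $0\neq f\in R_n$ with $n>0$. The form $f^q$ lies in
$K[u^q,v^q]$, so we can write $f^q=\sum_l\lambda_lg_1^lg_2^{n-l}$. By
Proposition \ref{prop-split}(ii) there is a term
$F=\lambda_lg_1^lg_2^{n-l}$ with $\nu(F)=q\nu(f)$, and
$\omega_P(F)\geq q\,\omega_P(f)$ for all $P$. Write
$$F^N=\lambda\,G_1^lG_2^{n-l},\qquad\lambda\in K^*.$$
Comparing (\ref{equ-member}) with (\ref{equ-G}), we see that
$\ord_P\lambda\geq0$ for all $P\neq1$. Therefore $\ord_1\lambda\leq0$,
and
$$\frac{\nu(f)}n=\frac ln\,\xi_1+\Big(1-\frac ln\Big)\xi_2
+\Big(\frac{\ord_1\lambda}{nm},\,0\Big).$$
So $\nu(f)/n$ is a point of the half-strip which lies on the segment
$[\xi_1,\xi_2]$ or to the left of it. It therefore belongs to the
convex hull of $(0,0)$, $(0,1)$, $\xi_1$ and $\xi_2$.
\end{proof}

In the other case we compare areas, as is done for the projective
plane in \cite{CFKLRS}.

\begin{Prop} \label{prop-infinite}
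If there is no destabilizing form, then
$$\Delta(R)=\{(i,j)\mid i\geq0,\ \ 0\leq j\leq1,\ \
i+\alpha j\leq1+\sigma/2\}.$$
In particular $\Delta(R)$ has the irrational vertex $(1+\sigma/2,0)$.
\end{Prop}
\begin{proof}
Denote the trapezoid on the right by $\Delta'$. Its area is
$1+\sigma/2-\alpha/2$, which is the area of $\Pi$. By Lemma
\ref{lem-member} and Proposition \ref{prop-semistable}, every nonzero
$f\in R_n$ satisfies $\omega_1(f)\leq n(1+\sigma/2)$. Hence
$\Delta(R)\subset\Delta'$.

The number of initial terms of $R_n$ equals its dimension, so
$$\#(n\Delta(R)\cap\z^2)\geq\dim R_n=\#(n\Pi\cap\z^2)$$
for every multiple $n$ of $N$. Letting $n$ tend to infinity, we find
that the area of $\Delta(R)$ is at least that of $\Pi$. A proper closed
subset of $\Delta'$ has smaller area, and so $\Delta(R)=\Delta'$.
\end{proof}

\section{Main Theorems} \label{sec-main}
We can now prove the results announced in the introduction. Note that
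Definition \ref{def-R} makes sense over any field, and that the
generators have coefficients in the prime field.

\begin{Th} \label{thm-main}
Let $k$ be a field of characteristic $p>0$. Let $a,b\in[0,1]$ be
rational and $\alpha\in(0,1)$ irrational. The following are
equivalent:
\begin{itemize}
\item[(i)] $R(a,b)$ has a SAGBI basis with respect to $\prec_\alpha$.
\item[(ii)] The Newton--Okounkov polygon of $R(a,b)$ has rational
vertices.
\item[(iii)] There are $e\geq0$ and integers $r_0,r_1,r_\infty$ with
odd sum such that
$$|p^ea-r_0|+|p^e\alpha-r_1|+|p^eb-r_\infty|<1.$$
\end{itemize}
\end{Th}
\begin{proof}
We may assume that $k$ is algebraically closed. By Proposition
\ref{prop-Han}, condition (iii) means that there is a destabilizing
form. If it holds, then (i) and (ii) hold by Proposition
\ref{prop-finite}. If it fails, then (i) and (ii) fail by Proposition
\ref{prop-infinite}.
\end{proof}

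From now on $p$ is odd and $\kappa=(p-1)/2$. For a set $S$ of positive
integers put
$$\alpha_S=\kappa\sum_{n\in S}p^{-n}\ \in\ [0,1/2].$$
This number is rational if and only if $S$ is eventually periodic. For
an eventually periodic set $T$ put
$$R_T=R\big(\tfrac12-\alpha_T,\ \tfrac12\big).$$

\begin{Cor} \label{cor-digits}
Let $S$ and $T$ be sets of positive integers, such that $T$ is
eventually periodic and $S$ is not. Then $R_T$ has a SAGBI basis with
respect to $\prec_{\alpha_S}$ if and only if $T\not\subset S$.
\end{Cor}
\begin{proof}
Write $\|\cdot\|$ for the distance to the nearest integer. We apply
Theorem \ref{thm-main} with $a=1/2-\alpha_T$ and $b=1/2$. The number
$p^eb$ is at distance $1/2$ from both an even and an odd integer. So
the least value of the sum in (iii), for a given $e$, is
$$\|p^ea\|+\|p^e\alpha_S\|+\tfrac12
=1-\|p^e\alpha_T\|+\|p^e\alpha_S\|.$$
Thus there is a SAGBI basis if and only if
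\begin{equation} \label{equ-digits}
\|p^e\alpha_S\|<\|p^e\alpha_T\|\quad\text{for some }e\geq0.
\end{equation}
Since $\kappa\sum_{n\geq1}p^{-n}=1/2$, we have
$$\|p^e\alpha_S\|=\kappa\sum_{n\in S,\ n>e}p^{e-n},$$
and likewise for $T$. If $T\subset S$, then (\ref{equ-digits}) fails.
If $e+1\in T\setminus S$, then
$$\|p^e\alpha_S\|\leq\frac1{2p}<\frac\kappa p\leq\|p^e\alpha_T\|,$$
and (\ref{equ-digits}) holds.
\end{proof}

The example in the introduction is the case where $p=3$ and $T$ is the
set of odd numbers, so that $\alpha_T=3/8$.

\begin{Th} \label{thm-undecidable}
Let $p$ be an odd prime. There is a term order $\prec$ on the
monomials in $x,y,z$ with the following properties.
\begin{itemize}
\item[(i)] Two monomials, with exponents written in binary, can be
compared in polynomial time.
\item[(ii)] From a Turing machine one can compute a finite set of
forms of equal degree in $\F_p[x,y,z]$ such that, over any field of
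characteristic $p$, the algebra they generate has a SAGBI basis with
respect to $\prec$ if and only if the machine halts. This algebra is
the homogeneous coordinate ring of a normal toric surface.
\end{itemize}
Consequently, the problem of deciding whether a finite set of forms in
$\F_p[x,y,z]$ generates an algebra with a SAGBI basis for $\prec$ is
equivalent to the halting problem.
\end{Th}
\begin{proof}
Let $M_0,M_1,\ldots$ be a standard enumeration of Turing machines, run
on the empty input. Define
$$H=\{2^i(2j+1)\mid i,j\geq0,\ M_i\text{ halts within }j
\text{ steps}\}.$$
This set is infinite, and one can decide whether $m\in H$ in time
polynomial in $m$. Let $S$ be the set of all positive integers other
than the numbers $m^2$ with $m\in H$. Then $\alpha_S=1/2-\beta$, where
$$\beta=\kappa\sum_{m\in H}p^{-m^2}.$$

We show how to compare $\beta$ with a rational number $\rho$ of
denominator $s$. Let $L$ be the least positive integer with
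$p^{2L}\geq s$, and let $\beta_L$ be the sum of the terms of $\beta$
with $m\leq L$. Then
$$0<\beta-\beta_L\leq\kappa\sum_{n\geq(L+1)^2}p^{-n}
=\tfrac12\,p^{-L^2-2L}.$$
If $\beta_L\geq\rho$, then $\beta>\rho$. If $\beta_L<\rho$, then
$\rho-\beta_L\geq s^{-1}p^{-L^2}\geq p^{-L^2-2L}$, and so
$\beta<\rho$. In particular $\beta$ is irrational, and $S$ is not
eventually periodic. We take for $\prec$ the order $\prec_{\alpha_S}$.
Comparing two monomials requires at most one comparison of $\beta$
with a rational number read off from their exponents. Since
$L=O(1+\log s)$, this proves (i).

For $i\geq0$ let $T_i$ be the set of positive integers congruent to
$4^i$ modulo $2\cdot4^i$. We have
$$\alpha_{T_i}=\frac{\kappa\,p^{4^i}}{p^{2\cdot4^i}-1},$$
so the generators of $R_{T_i}$ can be computed from $i$. A square
$m^2$ lies in $T_i$ if and only if $m=2^i(2j+1)$ for some $j$. Hence
$T_i\not\subset S$ if and only if $M_i$ halts. Now (ii) follows from
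Corollary \ref{cor-digits}.

Finally, (ii) reduces the halting problem to the existence of a SAGBI
basis. The completion procedure recalled in Section \ref{sec-SAGBI}
gives the opposite reduction.
\end{proof}

The same conclusion holds in any larger number of variables, for every
computable term order which extends $\prec$.

\begin{Cor} \label{cor-bound}
Let $\prec$ be the order of Theorem \ref{thm-undecidable}.
\begin{itemize}
\item[(i)] There is no computable function $B$ such that every
subalgebra of $\F_p[x,y,z]$ which is generated by forms of degree $D$
and has a SAGBI basis, has one consisting of polynomials of degree at
most $B(D)$.
\item[(ii)] No algorithm decides, given $a$ and $b$, whether the
Newton--Okounkov polygon of $R(a,b)$ has rational vertices.
\end{itemize}
\end{Cor}
\begin{proof}
Given such a function $B$, we could compute a vector space basis, with
distinct initial terms, of the part of the algebra of degree at most
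$\max(D,B(D))$. Testing whether this set is a SAGBI basis would decide
the existence of one. This proves (i). Part (ii) follows from Theorem
\ref{thm-main}, applied to the algebras $R_{T_i}$.
\end{proof}

We finish by checking that three variables are needed. The argument
is the torsion criterion for curves (compare \cite{I-W}), in which the
torsion condition holds automatically over a finite field.

\begin{Prop} \label{prop-two}
For every term order on $\F_p[x,y]$ there is an algorithm which
decides whether the algebra generated by a finite set of forms has a
SAGBI basis.
\end{Prop}
\begin{proof}
Let $A$ be the algebra and assume that $x\succ y$. Polynomials with
linearly independent initial exponents are algebraically independent.
So if $A$ has Krull dimension at most one, then $\In(A)$ lies on a ray
and $A$ has a SAGBI basis. Suppose that the dimension is two. Passing
to a Veronese subalgebra does not change the cone of $\In(A)$, so we
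may assume that $A=\bigoplus A_m$ is generated by a space $A_1$ of
forms of equal degree.

Let $C=\Proj A$, a geometrically integral curve, and let $D$ be its
degree. Let $\pi:\widetilde C\to C$ be the normalization, and let
$Q\in\widetilde C$ be the image of $(1:0)$ under the natural map
$\p^1\to\widetilde C$. We regard $f\in A_m$ as a section of
$\pi^*\mathcal O(m)$. The exponent of $y$ in the initial term of $f$
is $c_0m+c_1\ord_Qf$, with constants $c_0$ and $c_1>0$. The ratios
$(\ord_Qf)/m$ lie in $[0,D]$ and include $0$. Their supremum is $D$,
because $\dim A_m=mD+O(1)$. By Lemma \ref{lem-Gordan}, there is a
SAGBI basis if and only if some $f\in A_m$, $m>0$, vanishes on
$\widetilde C$ at $Q$ only.

If $\pi^{-1}(\pi(Q))\neq\{Q\}$, there is no such $f$. If
$\pi^{-1}(\pi(Q))=\{Q\}$, then a high power of a uniformizer at $Q$
lies in the local ring of $C$, and defines a nonzero effective Cartier
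divisor $E$ supported at $\pi(Q)$. The line bundle
$\mathcal O(DE)\otimes\mathcal O(-\deg E)$ has degree zero, and hence
finite order, the ground field being finite. Since
$A_m=H^0(C,\mathcal O(m))$ for large $m$, some multiple of $E$ is the
divisor of an element of $A$.

Thus a SAGBI basis exists if and only if $\pi^{-1}(\pi(Q))=\{Q\}$.
This can be checked by computing the normalization of $C$.
\end{proof}

\end{document}
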